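\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sC}{\mathsf C}
\newcommand{\sF}{\mathsf F}
\newcommand{\sL}{\mathsf L}
\newcommand{\sN}{\mathsf N}
\newcommand{\sR}{\mathsf R}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\csch}{csch}

\begin{document}

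\title[Universal Series and Catalan Numbers]{Universal Series and Catalan Numbers for Hilbert Schemes in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Johnson proved that on the Hilbert scheme of $n$ points on a surface, the top Chern class of the tautological sheaf of a point is a signed Catalan number. We extend this to the smoothable component in higher dimension. For a class of rank $s$ on a $d$-fold, $0\le s<d$, we identify the series of top Chern classes with the Segre series of a line bundle in dimension $d-s-1$, under a condition that holds for skyscraper sheaves and whenever $d\le 2s+3$. We obtain closed formulas for the universal series in every dimension $d$ and all non-negative ranks $d-4\le s\le d$, apart from one series when $(d,s)=(4,0)$. The Catalan numbers become $2^n$ times the Fuss--Catalan numbers on threefolds, and are given by a quasimodular form on fourfolds.
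\end{abstract}
\maketitle

\section{Introduction}
\subsection{Universal Series for Top Chern Classes}
Let $X$ be a smooth complex projective variety of dimension $d$. We write $X^{[n]}$ for the closure, in the Hilbert scheme, of the locus of $n$ distinct points. It has dimension $dn$, and it is the whole Hilbert scheme when $d\le2$. A class $F\in K_0(X)$ has tautological classes $F^{[n]}$ on $X^{[n]}$, and we put
\[
\sC(X,F)=\sum_{n\ge0}c_{dn}(F^{[n]})\,w^n .
\]
For surfaces this is a product of powers of five universal series depending on the rank of $F$ \cite{EGL}. Johnson conjectured a relation between these series and the Euler characteristics of line bundles, and proved the following consequence of his conjectures.

\begin{thm}[\cite{Joh}, Theorem 6.1]\label{thm:J}
If $p$ is a point on a surface, then $c_{2n}(\OO_p^{[n]})=\frac{(-1)^n}{n+1}\binom{2n}{n}$.
\end{thm}

This paper asks what becomes of this formula, and of the universal series, for $d>2$. The answer is expressed through the Segre series of a line bundle $L$ on a variety $Y$,
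\[
\sN(Y,L)=\sum_{n\ge0}N_n(Y,L)\,z^n,\qquad N_n(Y,L)=\int_{Y^{[n]}}c\big((L^{[n]})^*\big)^{-1}.
\]
Its logarithm is linear in the Chern numbers of $(Y,L)$ (Lemma \ref{lem:univ}), so it is defined for arbitrary values of these numbers.

Let $F$ have rank $s$, with $0\le s<d$. We attach to it the Chern numbers of a formal pair $(Y,L)$ of dimension $d-s-1$. Writing $H=c_1(L)$, they are defined by
\begin{equation}\label{eq:Y}
T_Y=T_X-F^*\otimes L-\OO,\qquad \int_YH^j\beta=\int_Xc_{s+1+j}(F^*)\,\beta\quad(\beta\in H^*(X,\QQ)).
\end{equation}
If $F=E_0-E_1$, one should think of $Y$ as the locus where a general map $E_0\to E_1$ is not surjective, and of $L$ as the cokernel. In Section \ref{sec:secant} we prove:

\begin{thm}\label{thm:red}
Let $F\in K_0(X)$ have rank $s$ with $0\le s<d$, and suppose that in $H^*(X,\QQ)$
\begin{equation}\label{eq:hankel}
c_i(F)c_j(F)=c_{i-1}(F)c_{j+1}(F)\qquad\text{for } s+2\le i\le j .
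\end{equation}
(This is automatic if $d\le 2s+3$.) Then $\sC(X,F)=\sN(Y,L)$, where $z=(-1)^dw$.
\end{thm}

To state the resulting formulas, put
\begin{gather*}
\theta(Q)=\sum_{k\ge0}Q^{k(k+1)/2},\qquad M(Q)=\prod_{k\ge1}(1-Q^k)^{-k},\\
\varphi(Q)=\Big(1-4Q\frac{d}{dQ}\Big)\theta(Q)^{-2}=1+6Q-21Q^2+66Q^3-\cdots .
\end{gather*}

\begin{thm}\label{thm:closed}
Let $X$ have any dimension $d$, and let $F\in K_0(X)$ have rank $s$ with $\max(0,d-4)\le s\le d$. If $(d,s)=(4,0)$, assume that $c_2(F)^2=c_1(F)c_3(F)$. Put $z=(-1)^dw$, $c_i=c_i(T_Y)$ and $K=-c_1$, and evaluate the exponents in (3)--(5) by \eqref{eq:Y}. Then $\sC(X,F)$ equals:
\begin{enumerate}
\item for $s=d$, $\ (1+w)^{c_d(F)}$;
\item for $s=d-1$, $\ (1+z)^{c_d(F^*)}$;
\item for $s=d-2$, $\ (1+t)^{H-K}(1+2t)^{K/2}$, where $z=t(1+t)$;
\item for $s=d-3$, with $z=t(1+2t)^2$ and $\chi=\frac1{12}(c_1^2+c_2)$,
\[
(1+2t)^{\frac12(H-K)^2+\frac32\chi}\,(1+6t)^{\frac12(K^2-\chi)}\Big(\frac{\sqrt{1+2t}+\sqrt{1+6t}}2\Big)^{HK-2K^2};
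\]
\item for $s=d-4$, with $Q=-z\varphi(Q)^4$ and $\chi(L)=\int_Ye^H\operatorname{td}(T_Y)$,
\[
\varphi(Q)^{-\chi(L)}\,\theta(Q)^{-\frac1{12}c_1c_2}\,M(Q^2)^{\frac12(c_3-c_1c_2)}\prod_{k\ge1}(1+Q^k)^{g}\Big(\frac{1+Q^k}{1-Q^k}\Big)^{h_k},
\]
where
\begin{align*}
g&=\tfrac12c_1(H+c_1)(3H+2c_1)+\tfrac12c_2(H+2c_1),\\
h_k&=\tfrac16k^4c_1^3-k^2\big(Hc_1^2+\tfrac23c_1^3+\tfrac13c_1c_2\big).
\end{align*}
\end{enumerate}
\end{thm}

Section \ref{sec:cases} goes through these cases and deduces our extension of Theorem \ref{thm:J}.

\begin{thm}\label{thm:cat}
Let $p$ be a point on a smooth projective $d$-fold, and let $(A,\Theta)$ be a principally polarized abelian variety of dimension $d-1$. Then
\[
\sum_{n\ge0}c_{dn}(\OO_p^{[n]})\,w^n=\sN(A,\Theta)^{-1},\qquad z=(-1)^dw .
\]
On threefolds and on fourfolds, respectively,
\[
c_{3n}(\OO_p^{[n]})=\frac{2^n}{2n+1}\binom{3n}{n},\qquad
c_{4n}(\OO_p^{[n]})=\frac{(-1)^n}{4n+1}\,[Q^n]\,\varphi(Q)^{4n+1}.
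\]
\end{thm}

The last sequence begins $1,-6,123,-3306,100419$.

The rank $s=d-4$ requires the series $\sN$ for threefolds, which we compute in Sections \ref{sec:rec}--\ref{sec:last}. Moving the points one at a time onto a surface gives a differential equation in Lehn's operators, and we solve it to the required order with elliptic functions.

\subsection{Earlier Work and Open Cases}
For surfaces, all the universal series are now known. Lehn's conjecture \cite{Leh} for $\sN$ was proved by Voisin \cite{Voi} and Marian, Oprea and Pandharipande \cite{MOP19}. Three of the five series were found in every rank in \cite{MOP22}, and Yuan \cite{Yua} completed rank zero. G\"ottsche and Mellit \cite{GM} proved Johnson's conjecture and found the fourth series, and Li, Liu and Shi \cite{LLS} proved their formula for the fifth. For $(d,s)=(2,0)$, Theorem \ref{thm:red} gives a short proof of Theorem \ref{thm:J} and of Yuan's formula.

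In higher dimension, universality is due to Rennemo \cite{Ren}, following J.~Li \cite{Li}. B\'erczi \cite{Ber} studies these integrals by iterated residues in a number of variables growing with $n$, and Choi \cite{Cho} computes the degree of the third secant variety. Our specialization onto a surface follows the idea of the Horace method \cite{AH} and of Caporaso and Harris \cite{CH}. Lemma \ref{lem:rho} is a formal version of a statement of Nekrasov and Shatashvili \cite{NS}, and its proof adapts the Wronskian method of Kozlowski and Teschner \cite{KT}.

We have no closed formula for $c_{dn}(\OO_p^{[n]})$ when $d\ge5$. Our computation of $\sN$ uses that Gorenstein subschemes of a threefold are smoothable, which fails in higher dimension. For $(d,s)=(4,0)$, the series with exponent $c_2(F)^2-c_1(F)c_3(F)$ also remains undetermined.

\section{Chern Classes and Secant Varieties}\label{sec:secant}
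\subsection{Set up}
We need the universality of \cite{Li,Ren} for $K$-theory classes, so we recall the argument.

\begin{lem}\label{lem:univ}
For fixed $d$ and $s$, each coefficient of $\log\sC(X,F)$ is the integral over $X$ of a universal polynomial in the Chern classes of $T_X$ and $F$.
\end{lem}
\begin{proof}
Work on the closure of the locus of $n$ distinct ordered points in $\prod_BX^{[|B|]}$, where $B$ runs over the non-empty subsets of $\{1,\dots,n\}$. For a vector bundle $E$, the restriction maps between the bundles $E^{[B']}$, $B'\subset B$, form a cube. Its total complex $E_B$ is exact unless all the points indexed by $B$ coincide. Extending linearly, we have $F^{[n]}=\sum_BF_B$. Hence $c(F^{[n]})=\prod_B(1+\bar c_B)$, where the localized Chern character \cite[Ch.~18]{Ful} localizes $\bar c_B=c(F_B)-1$ on the locus where those points coincide.

By the exponential formula, $n!\,[w^n]\log\sC$ is the sum of the integrals $\int\prod\bar c_B$ over the families of subsets $B$ that connect $\{1,\dots,n\}$. These classes are localized over the small diagonal. Deformation to the normal cone of the diagonal replaces them with the same classes formed in the fibers of $T_X$, with the first point at the origin and with $F\otimes\OO^{[B]}$ in place of $F^{[B]}$. This is a fiber bundle associated to $T_X$, so the pushforward to $X$ is a universal polynomial.
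\end{proof}

Since $N_n(Y,L)=(-1)^{n\dim Y}c_{n\dim Y}(-L^{[n]})$, the lemma applies to $\sN$. We will also use that a polynomial of degree $d$ in the $c_i(T_X)$ and the classes of several line bundles is determined by its integrals on products of projective spaces \cite{LP}.

\subsection{The reduction}
\begin{prop}\label{prop:zero}
Let $V$ be a vector bundle of rank $s+1$ and $L$ a line bundle on $X$. Suppose that $\sigma:V\to L$ vanishes transversally along $Y$, of dimension $e=d-s-1\ge0$. Then
\[
(-1)^{dn}c_{dn}\big((V-L)^{[n]}\big)=N_n(Y,L|_Y).
\]
\end{prop}
\begin{proof}
If $V$ and $L$ are twisted by a power of an ample line bundle, both sides are polynomial in the exponent. So we may assume that $H^0(X,L)$ separates subschemes of length $2n$.

Let $\PP$ be the bundle of lines in $(L^{[n]})^*$ over $X^{[n]}$. The map $\sigma$ gives a section of $(V^{[n]})^*(1)$. Its zero scheme $\Gamma$ consists of the pairs $(Z,[\phi])$ for which the functional $\phi$ factors through $H^0(L|_{Z\cap Y})$. The localized top Chern class is a cycle class on $\Gamma$ of dimension $(e+1)n-1$. By the projective bundle formula, its degree with respect to $\OO(1)$ is
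\[
\int_{X^{[n]}}c\big((V^{[n]})^*\big)\big/c\big((L^{[n]})^*\big)=(-1)^{dn}c_{dn}\big((V-L)^{[n]}\big).
\]
We compute this degree after pushing forward to the space of lines in $H^0(X,L)^*$, from which $\OO(1)$ is pulled back.

The image of $\Gamma$ lies in the $n$th secant variety $\Sigma$ of $Y$, even though $Z\cap Y$ need not be smoothable (compare \cite{BGL}). Indeed, near the support of $Z\cap Y$ choose an analytic retraction $r$ onto $Y$ and an isomorphism $L\cong r^*(L|_Y)$ restricting to the identity on $Y$. Then $\phi(f)=\phi(r^*(f|_Y))$. A smoothing of $Z$ exhibits the right side as a limit of combinations of at most $n$ evaluations at points of $Y$.

We have $\dim\Sigma\le(e+1)n-1$. A general point of a component of this dimension is $\sum t_i\ev_{y_i}$, with $n$ distinct points $y_i\in Y$ and all $t_i\ne0$. If it lies in the span of $Z$, then $Z=\{y_1,\dots,y_n\}$, because sections separate $Z\cup\{y_1,\dots,y_n\}$. At this unique preimage the section of $(V^{[n]})^*(1)$ is transverse to zero. Thus the pushforward is the sum of these components, each with multiplicity one. The same argument with $X=Y$ and $V=0$ shows that its degree is $N_n(Y,L|_Y)$.
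\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:red}]
By Lemma \ref{lem:univ} and \eqref{eq:Y}, each coefficient of $\log\sC(X,F)-\log\sN(Y,L)$ is the integral over $X$ of a universal polynomial $\Phi$ in the $c_i(T_X)$ and $c_i(F)$. For $F=V-L$ as in Proposition \ref{prop:zero}, we have
\[
c_{s+1+j}(F^*)=c_{s+1}(V^*\otimes L)H^j,
\]
so \eqref{eq:Y} gives the true Chern numbers of $(Y,L|_Y)$, and $\int_X\Phi=0$. Taking $V^*\otimes L$ to be a sum of very ample line bundles, we conclude that $\Phi$ vanishes identically under the substitution $c(F)=c(V)/(1+H)$.

Under this substitution $c_1(F),\dots,c_{s+1}(F),H$ are algebraically independent, and $c_{s+1+j}(F)=c_{s+1}(F)(-H)^j$. Modulo the relations \eqref{eq:hankel}, every monomial equals one with at most one factor $c_j(F)$ with $j>s+1$, and such monomials have linearly independent images. Hence $\Phi$ lies in the ideal of these relations.
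\end{proof}

\section{Ranks near the dimension}\label{sec:cases}
We now prove Theorem \ref{thm:closed}. In its range we have $d\le2s+3$ unless $(d,s)=(4,0)$, in which case \eqref{eq:hankel} is the stated hypothesis. So for $s<d$ it is enough to know $\sN$ in dimension $d-s-1$.

\subsection{Case: $s=d$}
A general section of a globally generated bundle $F$ of rank $d$ has $c_d(F)$ reduced zeros. The induced section of $F^{[n]}$ vanishes transversally at the $n$-element subsets of these zeros, and nowhere else. Lemma \ref{lem:univ} extends the formula to all classes of rank $d$.

\subsection{Cases: $s=d-1$ and $s=d-2$}
If $Y$ is a finite set, then $N_n=\binom{|Y|}{n}$, which gives (2). For curves it suffices to check $(\PP^1,\OO(j))$ with $j$ large. The $n$th secant variety of the rational normal curve has degree $\binom{j-n+1}{n}$, and $\sum_n\binom{j-n+1}{n}z^n=(1+t)^{j+2}/(1+2t)$. This gives (3).

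\subsection{Case: $s=d-3$}
For a surface, Lehn's formula \cite{Voi,MOP19} states that $\sN(Y,L)$ is the expression in (4).

\subsection{Case: $s=d-4$}
Here we need the following, which is proved in Sections \ref{sec:rec}--\ref{sec:last}.
\begin{prop}\label{prop:three}
For a threefold, $\sN(Y,L)$ is the expression in Theorem \ref{thm:closed}(5).
\end{prop}

\subsection{Skyscraper sheaves}
\begin{proof}[Proof of Theorem \ref{thm:cat}]
For $F=\OO_p$ the only non-zero Chern class of positive degree is $c_d$, so \eqref{eq:hankel} holds. In \eqref{eq:Y} we get $H^{d-1}=c_d(F^*)=-(d-1)!$, and all other Chern numbers vanish. These are the negatives of the Chern numbers of $(A,\Theta)$, which proves the first claim.

For $d=3$ the series is $(1+2t)^{-1}=1+2Q$, where $Q=-t/(1+2t)$ satisfies $Q=w(1+2Q)^3$. For $d=4$ it is $\varphi(Q)$, where $Q=-w\varphi(Q)^4$. Finally, if $Q=xf(Q)^d$ and $f(0)=1$, Lagrange inversion gives $[x^n]f(Q)=\frac1{dn+1}[Q^n]f(Q)^{dn+1}$.
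\end{proof}

\section{A Recursion for Threefolds}\label{sec:rec}
\subsection{Preliminaries}
Let $S=\{x_3=0\}\subset\CC^3$ and $\OO=\CC[x_1,x_2,x_3]$. The \emph{rank} of a linear functional $\phi$ on $\OO$ is the colength of the ideal $I_\phi=\{f:\phi(f\OO)=0\}$. When the rank is finite, $I_\phi$ defines a Gorenstein scheme $Z_\phi$. Write $x_3\phi$ for $f\mapsto\phi(x_3f)$, and put $W_\phi=Z_\phi\cap S$. There is an exact sequence
\begin{equation}\label{eq:ses}
0\to\OO/I_{x_3\phi}\xrightarrow{\ x_3\ }\OO/I_\phi\to\OO_{W_\phi}\to0 .
\end{equation}
Let $U_{m,k}$ be the variety of functionals $\phi$ of rank $m+k$ for which $x_3\phi$ has rank $k$.

\begin{lem}\label{lem:pf}
The functionals with $Z_\phi$ reduced are dense in $U_{m,k}$. The fibers of the map $U_{m,k}\to S^{[m]}$, $\phi\mapsto W_\phi$, have dimension at most $m+4k$.
\end{lem}
\begin{proof}
By \cite{BE}, a Gorenstein ideal of codimension three in a regular local ring is generated by the submaximal Pfaffians of a skew matrix of size $2r+1$. Deforming the matrix gives a flat deformation, and a general such deformation is a smoothing. This deals with the points of $Z_\phi$ outside $S$.

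At a point of $S$, pass to the double cover $y^2=x_3$, and extend $\phi$ by zero on the functions that are odd in $y$. The new functional has ideal $I_\phi\oplus yI_{x_3\phi}$. The resolution of \cite{BE} can be made equivariant for $y\mapsto-y$ by averaging its multiplication. The socle is even and $dx_1\,dx_2\,dy$ is odd, so the last term of the resolution is odd. In a basis of eigenvectors the skew matrix therefore has the form
\[
\begin{pmatrix}yC&B\\-B^T&yC'\end{pmatrix},
\]
where $B,C,C'$ are matrices of functions of $x_1,x_2,x_3$. It has rank $2r$ at a general point of $y=0$, so we may take $B$ of size $(r+1)\times r$. On $y=0$ the Pfaffian ideal restricts to the ideal of maximal minors of $B$. Thus $B|_S$ is a Hilbert--Burch matrix for $W_\phi$.

Any deformation of $B,C,C'$ gives a deformation of $\phi$ within $U_{m,k}$: extend it to a family of even functionals, which remain nondegenerate. Every deformation of $W_\phi$ comes from one of $B$. So $U_{m,k}\to S^{[m]}$ has an analytic local section through each point, and it is an open map.

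Now add small general constants to $B,C,C'$, keeping $C$ and $C'$ skew. Away from $y=0$ these move the skew matrix in every direction, so the Pfaffian scheme becomes reduced there. On $y=0$, the matrix $B$ drops rank by one at reduced points. At such a point the ideal is $(b_1,b_2,yc)$, where $b_1,b_2$ restrict to coordinates on $S$, and the value of $c$ is that of the skew form $C$ on the plane $\ker B^T$. This is non-zero for general $C$, which proves density. Hence $U_{m,k}$ is irreducible of dimension $3m+4k$, and openness gives the bound on the fibers.
\end{proof}

Consider triples $(\phi,W,\mathfrak c)$ with $W\in S^{[m]}$ and $\mathfrak c$ an effective $0$-cycle of degree $k$ on $\CC^3$. We call a triple \emph{admissible} if the cycles
\[
\alpha=[W]+\mathfrak c-[Z_\phi],\qquad\alpha'=\mathfrak c-[Z_{x_3\phi}]
\]
are effective and $W=W_\phi$ outside the support of $\alpha+\alpha'$. An admissible triple is a \emph{boundary} triple if $\alpha+\alpha'\neq0$, and it is \emph{simple} if $[W]+\mathfrak c$ is reduced. Admissible triples lie in a vector bundle $\mathcal A_{m,k}$ over $S^{[m]}\times\operatorname{Sym}^k\CC^3$. Its fiber consists of the functionals that vanish on the ideal of the three polynomials $\prod_{p\in[W]+\mathfrak c}(x_i-x_i(p))$.

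\begin{lem}\label{lem:dim}
The boundary triples form a set of dimension at most $3m+4k-1$. Those which are not simple form a set of smaller dimension.
\end{lem}
\begin{proof}
Let $i_p,j_p,l_p,l'_p$ be the multiplicities of $\alpha,\alpha',W,W_\phi$ at $p$, so that $l_p-l'_p=i_p-j_p$. With $i=\sum i_p$ and $j=\sum j_p$, we have $\phi\in U_{m',k'}$ for $m'=m-i+j$ and $k'=k-j$.

The punctual Hilbert scheme of length $l$ on $S$ has dimension $l-1$. So a point $p$ contributes at most $l_p+l'_p+e_p$ parameters to $(W,W_\phi,\alpha,\alpha')$, where $e_p=0$, $1$ or $3$ according as two, one or none of $l_p,l'_p$ are non-zero. By Lemma \ref{lem:pf}, the choice of $\phi$ adds at most $m'+4k'$. The total is at most
\[
3m+4k-\sum_{p\in\operatorname{supp}(\alpha+\alpha')}(2i_p+2j_p-e_p).
\]
Every term of the sum is positive. The sum equals $1$ only if the support is a single point $p$, with $(i_p,j_p,l_p,l'_p)$ equal to $(1,0,1,0)$, $(0,1,0,1)$ or $(1,1,0,0)$. The triple is then determined by $\phi$ and $p$. In the three cases, $p$ varies in an open subset of $S$, among the reduced points of $W_\phi$, or in an open subset of $\CC^3$. By Lemma \ref{lem:pf}, simple triples are dense in each of these families.
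\end{proof}

\subsection{The recursion}
Let $\cY_{m,k}\subset\mathcal A_{m,k}$ be the closure of the set of triples
\[
\Big(\sum_{i=1}^{m+k}t_i\ev_{p_i},\ \{p_1,\dots,p_m\},\ p_{m+1}+\dots+p_{m+k}\Big),
\]
where the $p_i$ are distinct and $p_1,\dots,p_m\in S$. It has dimension $3m+4k$. Its points are admissible. Indeed, $Z_\phi$ lies in a flat limit $Z\supset W$ of all the points, and $Z_{x_3\phi}$ lies in a flat limit of the last $k$. Outside the support of $\alpha+\alpha'$ we have $Z=Z_\phi$, so $W\subset W_\phi$ there, and the lengths agree.

Let a torus act on $\CC^3$ with tangent weights $\epsilon_1,\epsilon_2,\epsilon_3$, and let a further factor scale functionals with weight $v$. Then $\mathcal A_{m,k}$ has finitely many fixed points, so $[\cY_{m,k}]$ has a pushforward $\Psi_{m,k}$ to the localized equivariant cohomology of $S^{[m]}$. The total space of $(\OO^{[n]})^*$ over $(\CC^3)^{[n]}$ maps properly and birationally to $\cY_{0,n}$. Hence the equivariant Segre series of $\CC^3$ is
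\[
\mathsf Z=\sum_nz^n\int_{(\CC^3)^{[n]}}\frac1{e\big((\OO^{[n]})^*\otimes v\big)}=\sum_n\Psi_{0,n}z^n .
\]
Let $\mathfrak q_+$ and $\mathfrak q_-$ be the operators that add and remove a point, given by the correspondences $S^{[m,m+1]}$.

\begin{prop}\label{prop:rec}
We have $\Psi_{0,0}=1$ and
\[
\big(mv+k\epsilon_3-2c_1(\OO^{[m]})\big)\Psi_{m,k}=\mathfrak q_+\Psi_{m-1,k}+\mathfrak q_-\Psi_{m+1,k-1}.
\]
\end{prop}
\begin{proof}
Away from the boundary of $\cY_{m,k}$, the forms $\phi(fg)$ on $\OO/I_\phi$ and $\phi(x_3fg)$ on $\OO/I_{x_3\phi}$ are nondegenerate. By \eqref{eq:ses}, the ratio of their determinants is a nowhere vanishing section $\mathfrak s$ of $(\det\OO^{[m]})^{-2}$. On simple triples,
\[
\mathfrak s=\prod_{i\le m}t_i\ \prod_{i>m}x_3(p_i)\ (\ev_{p_1}\wedge\dots\wedge\ev_{p_m})^2 .
\]
So the divisor of the rational section $\mathfrak s$ is supported on the boundary, and its class pushes forward to the left side of the formula.

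Next, take the refined pullbacks of $[\cY_{m-1,k}]$ and $[\cY_{m+1,k-1}]$ to the smooth nested Hilbert schemes. Push them to $\mathcal A_{m,k}$ by the proper maps that add a point to $W$, respectively move a point from $W$ to $\mathfrak c$. We obtain two classes of dimension $3m+4k-1$, supported on boundary triples, which push forward to the two terms on the right. By Lemma \ref{lem:dim}, it suffices to compare their sum with $\operatorname{div}\mathfrak s$ on simple triples. There the two classes are the reduced divisors $\prod_{i\le m}t_i=0$ and $\prod_{i>m}x_3(p_i)=0$.
\end{proof}

\subsection{Lehn's operators}
Put $\ve=\epsilon_1+\epsilon_2$ and $\gamma=-\epsilon_1\epsilon_2$. We use the formulas of Nakajima and Lehn \cite{Leh} in their equivariant form \cite{OP}. The direct sum of the localized cohomologies of the $S^{[m]}$ is a polynomial ring in variables $p_1,p_2,\dots$. With $p_{-j}=\gamma j\,\partial/\partial p_j$, we have $\gamma\mathfrak q_+=p_1$, $\gamma\mathfrak q_-=-p_{-1}$, $\gamma m=\sum_{j>0}p_jp_{-j}$, and
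\[
-2\gamma\,c_1(\OO^{[m]})=\ve\sum_{j>0}(j-1)p_jp_{-j}+\sum_{i,j>0}(p_ip_jp_{-i-j}+p_{i+j}p_{-i}p_{-j}).
\]
Let $p=\sum_{j\ne0}p_je^{ijx}$, let $\langle\cdot\rangle$ be the mean over $x\in\mathbb R/2\pi\mathbb Z$, and let $|\partial_x|$ multiply $e^{ijx}$ by $|j|$. Put $2a=v-\ve-\epsilon_3/2$, $z=-\Lambda^2$, and
\[
\mathcal S(f)=\big\langle\tfrac13f^3-2\Lambda f\cos x+\tfrac\ve2f\,|\partial_x|f\big\rangle-\tfrac13a^3 .
\]
Let $\cH$ be the normally ordered operator $\mathcal S(a+p)$. For $\Psi=\sum(-1)^k\Lambda^{m+2k}\Psi_{m,k}$, Proposition \ref{prop:rec} reads
\begin{equation}\label{eq:ode}
\epsilon_1\epsilon_2\epsilon_3\,z\partial_z\Psi=\cH\Psi .
\end{equation}

Write $\sF=\epsilon_1\epsilon_2\epsilon_3\log\mathsf Z$ and $\Psi=\mathsf Z\,e^{\mathcal W/\gamma}$, where $\mathcal W$ has no constant term in the $p_j$. Then \eqref{eq:ode} becomes
\[
z\partial_z\sF-\epsilon_3z\partial_z\mathcal W=e^{-\mathcal W/\gamma}\,\cH\,e^{\mathcal W/\gamma}.
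\]
The right side is polynomial in $\ve$, $\gamma$ and the derivatives of $\mathcal W$. At each order in $\Lambda$, the new term of $\mathcal W$ enters through a linear operator which, at $\epsilon=0$, is $2a$ times the degree plus a nilpotent operator. So the coefficients of $\mathcal W$ and $\sF$ lie in $\QQ[a^{\pm1}][[\epsilon_1,\epsilon_2,\epsilon_3]]$.

The series $\sF$ is symmetric in the $\epsilon_i$, and it is homogeneous of degree $3$ if $z$ has degree $4$. Letting $c_i$ denote the elementary symmetric functions of the $\epsilon_i$, we can therefore write
\begin{equation}\label{eq:F}
\sF=\sum_{j=0}^3c_1^j\cF_j-c_2(\cG_0+c_1\cG_1)+c_3\cM+O(\epsilon^4),
\end{equation}
where $\cF_j,\cG_j,\cM$ are functions of $(a,z)$, evaluated at $a=(v-c_1)/2$. Primes on such functions denote $\partial_a$.

\begin{prop}\label{prop:seven}
Define $Q$ by $(2a)^4Q=-z\varphi(Q)^4$. Put $\ell=\log\varphi$, $\Pi=\sum_k\log(1+Q^k)$ and $R_j=\sum_kk^j\log\frac{1+Q^k}{1-Q^k}$. Then
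\begin{gather*}
\cF_0'''=8\ell,\qquad\cF_1''=2\ell+12\Pi,\qquad\cF_2'=\tfrac16\ell+\Pi+2R_2,\qquad\cF_3=\tfrac16R_4+\tfrac13R_2,\\
\cG_0'=\Pi-\tfrac16\ell,\qquad\cG_1=-\tfrac1{24}\ell-\tfrac12\Pi+\tfrac1{12}\log\theta+\tfrac13R_2+\tfrac12\log M(Q^2),\\
\cM=\tfrac12\log M(Q^2).
\end{gather*}
\end{prop}

We prove this in the next two sections. Theorem \ref{thm:cat} needs only the formula for $\cF_0'''$.

\begin{proof}[Proof of Proposition \ref{prop:three}]
By Lemma \ref{lem:univ} we may assume that $(Y,L)$ is toric. Localization writes $\sN(Y,L)$ as the non-equivariant limit of the product of the series $\mathsf Z$ of the charts, with $v=1-H$. Hence $\log\sN=\int_Y\sF|_{v=1-H}$, where now $c_i=c_i(T_Y)$. With $B=H+c_1$, this is
\[
-\tfrac1{48}B^3\cF_0'''+\tfrac18B^2c_1\cF_1''-\tfrac12Bc_1^2\cF_2'+c_1^3\cF_3+\tfrac12Bc_2\cG_0'-c_1c_2\cG_1+c_3\cM
\]
at $a=\frac12$. Now substitute Proposition \ref{prop:seven}, and use
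\[
\chi(L)=\tfrac16B^3-\tfrac14B^2c_1+\tfrac1{12}B(c_1^2+c_2)-\tfrac1{24}c_1c_2.\qedhere
\]
\end{proof}

\begin{remark}
As a check, the formula gives $N_4(\PP^3,\OO(3))=105$, the known degree of the fourth secant variety of the cubic Veronese threefold.
\end{remark}

\section{The Eigenvalue}\label{sec:eigen}
At $\epsilon_3=0$, the vector $\psi=\Psi/\mathsf Z$ satisfies $\cH\psi=E\psi$ with $E=z\partial_z\sF$. Thus $E$ is the eigenvalue of $\cH$ obtained by perturbing the vacuum in powers of $\Lambda$. Write
\[
E=\sum_j\ve^jE_j+\gamma(G_0+\ve G_1+\cdots)+O(\gamma^2),
\]
so that $E_j=z\partial_z\cF_j$ and $G_j=z\partial_z\cG_j$.

Let $P+\ve P_1+\cdots$ be the critical point of $\mathcal S$ among functions of mean $a$. Conjugating by the exponential of a linear form in the $p_j$ replaces $a+p$ with this critical point plus $p$, and does not change $E$. The conjugated operator is the sum of the critical value, the normally ordered quadratic term
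\begin{equation}\label{eq:H2}
\big\langle p\,(P+\ve P_1+\tfrac\ve2|\partial_x|+\cdots)\,p\big\rangle,
\end{equation}
and a cubic term. After rescaling $p$ by $\sqrt\gamma$, the cubic term is odd and of order $\gamma^{3/2}$, so it contributes $O(\gamma^2)$ to $E$. Therefore $\sum\ve^jE_j$ is the critical value, and $\gamma(G_0+\ve G_1+\cdots)$ is the eigenvalue of \eqref{eq:H2}.

\subsection{Elliptic functions}
We have $P=\sqrt{u+2\Lambda\cos x}$, where $u$ is determined by $\langle P\rangle=a$. We may compute with $u>2\Lambda>0$. Put
\[
\omega=\langle1/P\rangle,\qquad\delta=\omega P,\qquad\vartheta=\int_0^x dx/\delta .
\]
Then $\delta=\frac{2\mathbf K}\pi\operatorname{dn}(\mathbf K\vartheta/\pi)$, with squared modulus $4\Lambda/(u+2\Lambda)$ and quarter period $\mathbf K$. Let $q=e^{-\beta}$ be the nome, and let $Q=q^2$. A dot denotes $q\partial_q$ at fixed $\Lambda$ and $\vartheta$, and $[\cdot]$ denotes the mean over $\vartheta$. Put
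\begin{gather*}
s_k=\sech k\beta,\qquad r_k=\csch k\beta,\qquad t_k=\tanh k\beta,\qquad\sigma_j=\sum_{k\ge1}\frac{k^jQ^{2k}}{1-Q^{2k}},\\
\varpi=a\omega=[\delta^2],\quad b=u\omega^2,\quad\Xi=\Lambda^2\omega^4,\quad D=b^2-4\Xi,\quad\kappa=\tfrac12(\varpi-b).
\end{gather*}

We use the following classical formulas of Jacobi (see \cite[Ch.~21--22]{WW}). We have $\delta(\vartheta)\delta(\vartheta+\pi)=\sqrt D$. For $k\ne0$, the coefficient of $e^{ik\vartheta}$ is $s_k$ in $\delta$, and $2kr_k$ in $\delta^2$. In $\log\delta$ it is $r_k/k$ for odd $k$ and $0$ for even $k$. Moreover
\begin{equation}\label{eq:ram}
\dot\omega=\tfrac12\varpi\omega,\quad\dot\varpi=\tfrac12(\varpi^2-D),\quad\dot b=\varpi b-D,\quad\dot D=4\kappa D,\quad\dot\kappa=\kappa^2-\Xi .
\end{equation}
Finally $24\sigma_1=1-\varpi-\kappa$ and, summing over $n\ge1$ and odd $k\ge1$,
\begin{gather*}
\Xi=16Q\theta^8=16\sum n^3Q^{kn},\qquad b\,\Xi=16\sum n^5Q^{kn},\\
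\kappa=-8\sum nQ^{kn},\qquad b=1+24\sum kQ^{kn}.
\end{gather*}

It follows that $\varpi=1+4\dot\theta/\theta$, so $\varphi=\varpi/\theta^2$ and $(2a)^4Q=\Lambda^2\varphi^4$. Thus $Q$ is the variable of Proposition \ref{prop:seven}. We also get
\begin{equation}\label{eq:dots}
\begin{gathered}
\dot\ell=\tfrac12-\frac D{2\varpi},\qquad\dot\Pi=\frac{b-1}{12},\qquad\dot R_2=\frac\Xi4,\qquad\dot R_4=\frac{b\,\Xi}4,\\
q\partial_q\log M(Q^2)=4\sigma_2 .
\end{gathered}
\end{equation}
At fixed $\Lambda$ we have $\partial_a=-\frac{2\omega}Dq\partial_q$. If $\mathcal B(a,z)$ is homogeneous of degree $j$, then $\partial_a^j\mathcal B$ depends only on $q$, and $z\partial_z$ acts on it as $-\frac a4\partial_a$. Hence
\begin{equation}\label{eq:rule}
q\partial_q\,\partial_a^j\mathcal B=\frac{2D}\varpi\,\partial_a^j(z\partial_z\mathcal B).
\end{equation}

The function $\xi=e^{i\vartheta}$ maps the disc $|e^{ix}|<1$, slit between the two branch points of $P$, onto the annulus $q<|\xi|<1$. The two sides of the slit are matched by $\xi\mapsto q^2/\xi$. So $\xi^k+q^{2k}\xi^{-k}$ is holomorphic in the disc, and the harmonic conjugate of $\cos k\vartheta$ is $t_k\sin k\vartheta$. Therefore
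\[
|\partial_x|=\delta^{-1}\sL,\qquad\sL\cos k\vartheta=kt_k\cos k\vartheta,\qquad\sL\sin k\vartheta=kt_k^{-1}\sin k\vartheta .
\]
Comparing Fourier coefficients gives $\sL\delta=\dot\delta$ and $2\sL\dot\delta=\ddot\delta-\delta_{\vartheta\vartheta}$.

\subsection{The critical value}
Put $\mu=\dot\delta/\delta-\kappa$. Its Fourier coefficients are $\dot r_k/k$ for odd $k$ and zero otherwise. The function $P_1$ is determined by the conditions that $\langle P_1\rangle=0$ and that $2PP_1+|\partial_x|P$ is constant, so $P_1=-\mu/2\delta$. Evaluating $\mathcal S$ at $P+\ve P_1$ gives the critical value modulo $\ve^4$. We find $E_0'=u-a^2$ and
\begin{gather*}
E_1=\tfrac12\langle P\,|\partial_x|P\rangle=\frac{\dot\varpi}{4\omega^2},\qquad
E_2=-\langle PP_1^2\rangle=-\frac{[\mu^2]}{4\omega}=\frac{\kappa-\Xi}{12\,\omega},\\
E_3=\tfrac13\langle P_1^3\rangle+\tfrac12\langle P_1|\partial_x|P_1\rangle .
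\end{gather*}

To evaluate $E_3$, shift $\vartheta$ by $\pi$ and use $2\sL(\mu\delta)=\delta(\dot\mu+\mu^2-\Xi)-\delta_{\vartheta\vartheta}$:
\[
48DE_3=2[\mu^3\delta^2]+6[\mu\delta\,\sL(\mu\delta)]=5[\mu^3\delta^2]+3[\mu\dot\mu\delta^2]-3\Xi[\mu\delta^2]-3[\mu\delta\delta_{\vartheta\vartheta}].
\]
Summing over odd $k\in\mathbb Z$, we have $\sum r_k^2=-\kappa$ and $\sum k^2r_k^2=[\delta_\vartheta^2]=\dot b/6$. It follows that $\nu:=\sum\dot r_k^2=\dot b/18-\ddot\kappa/6$. Put $\nabla=q\partial_q-2\kappa$, so that $\nabla\delta^2=2\mu\delta^2$. Parseval's identity and the Leibniz rule give
\begin{gather*}
[\mu\delta^2]=-\dot\kappa,\qquad[\mu^2\delta^2]=\nu+\kappa\dot\kappa,\qquad[\mu\dot\mu\delta^2]=\tfrac12\dot\nu+\kappa\ddot\kappa+2\kappa\nu,\\
[\mu^3\delta^2]=\tfrac12\nabla[\mu^2\delta^2]-[\mu\dot\mu\delta^2],\qquad[\mu\delta\delta_{\vartheta\vartheta}]=-\tfrac1{12}\nabla\dot b .
\end{gather*}
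Substituting, and then applying \eqref{eq:ram}, we obtain
\[
48DE_3=\big(-\tfrac14\dddot\kappa+2\kappa\ddot\kappa-\tfrac12\dot\kappa^2-2\kappa^2\dot\kappa\big)+\big(\tfrac13\ddot b-\kappa\dot b\big)=\varpi b\,\Xi+2\varpi\Xi .
\]
Altogether,
\[
E_0'''=\frac{2\varpi}D-2,\quad E_1''=\frac{\varpi b}{2D}-\frac12,\quad E_2'=\frac{E_1''}{12}+\frac{\varpi\Xi}{4D},\quad E_3=\frac{\varpi\Xi(b+2)}{48D}.
\]
All the series in Proposition \ref{prop:seven} vanish at $Q=0$. So \eqref{eq:dots} and \eqref{eq:rule} give the four formulas for the $\cF_j$.

\subsection{The quadratic term}
At $\ve=0$, the commutator of \eqref{eq:H2} with $\langle fp\rangle$ is a constant multiple of $\langle Pf_x\,p\rangle$, and $P\partial_x=\omega^{-1}\partial_\vartheta$. So the operators $\tilde p_k=\langle e^{-ik\vartheta}p\rangle$ diagonalize this commutator. They have the same commutation relations as the $p_k$ and agree with them modulo $\Lambda$. For $k>0$, the operator $\tilde p_{-k}$ lowers the eigenvalue, so it kills the perturbed vacuum. It is adjoint to $\tilde p_k$ for the bilinear form $(\cdot,\cdot)$ in which $p_{-k}$ is adjoint to $p_k$ and $(1,1)=1$.

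In the perturbed vacuum, $\langle fp\rangle^2$ therefore has expectation $\frac\gamma2[f\,|\partial_\vartheta|f]$. Normal ordering subtracts $\frac\gamma2\langle f\,|\partial_x|f\rangle=\frac\gamma2[f\,\sL f]$. Put $\sR=\sL-|\partial_\vartheta|$. Modulo $\ve^2$, the eigenvalue of \eqref{eq:H2} is its expectation in this vector, so
\[
G_0+\ve G_1=-\tfrac12\tr\big((P+\ve P_1+\tfrac\ve2|\partial_x|)\,\delta^{-1}\sR\big).
\]
Since $\tr\sR=4\sigma_1$, we get $G_0=-2\sigma_1/\omega$ and $G_0'=\frac1{12}(1+E_1''-\varpi/D)$.

Shifting $\vartheta$ by $\pi$ gives $-4DG_1=\tr((\mu\delta^2+\delta\sL\delta)\sR)$. The identity $s_{l-k}-s_{l+k}=t_kt_l(s_{l-k}+s_{l+k})$ shows that
\[
\tfrac12\sum_{l\ne0}l\,t_l^{\pm1}(s_{l-k}\pm s_{l+k})^2=\tfrac12t_k^{\mp1}\sum_ll\,(s_{l-k}^2-s_{l+k}^2)=k\varpi\,t_k^{\mp1}.
\]
So the diagonal entries of $\mu\delta^2+\delta\sL\delta$ are $-\dot\kappa\pm2k\nabla r_{2k}+k\varpi t_k^{\mp1}$, with the upper sign on $\cos k\vartheta$ and the lower sign on $\sin k\vartheta$. Those of $\sR$ are $k(t_k^{\pm1}-1)$. Using $\sum_{k>0}k^2r_{2k}^2=\dot\sigma_1$, and then \eqref{eq:ram}, we obtain
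\[
-4DG_1=-4\dot\kappa\sigma_1-2\ddot\sigma_1+8\kappa\dot\sigma_1-4\varpi\sigma_2=-\tfrac16\dot\kappa-\tfrac16\varpi\Xi-4\varpi\sigma_2 .
\]
Now \eqref{eq:dots} and \eqref{eq:rule} give the formulas for $\cG_0'$ and $\cG_1$.

\section{The Last Series}\label{sec:last}
It remains to find $\cM$. The operator $\cH$ is self-adjoint. Pairing \eqref{eq:ode} with $\psi$ shows that, at fixed $a$, $\ve$ and $\gamma$, the coefficient of $\epsilon_3$ in $\sF$ is $\frac\gamma2\log(\psi,\psi)$. From now on take $\ve=0$ and $\gamma=\eta^2$, and put $\cN(a)=\log(\psi,\psi)$. Then $(v-c_1)/2=a-\epsilon_3/4$, so \eqref{eq:F} gives
\begin{equation}\label{eq:norm}
\tfrac12\cN=\eta^{-2}\big(\cF_1-\tfrac14\cF_0'\big)+\big(\cG_1-\tfrac14\cG_0'-\cM\big)+O(\eta^2).
\end{equation}
We compute $\cN$ in a second way. We take $\eta$ real and $a$ generic and non-real, and all limits are coefficientwise in $\Lambda$.

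\subsection{A tridiagonal matrix}
Let $J$ be the tridiagonal matrix indexed by $y\in a+\eta(\mathbb Z+\frac12)$, with diagonal entries $y^2$ and adjacent entries $-\Lambda$. Under the boson--fermion correspondence, $\cH$ is the action of $\eta J$ on the semi-infinite wedge space in which the vacuum occupies the sites $y<a$. Let $U(y)$ be the eigenvalue of $J$ that perturbs $y^2$, and let $O$ be the orthogonal matrix of eigenvectors with $O\equiv1$ modulo $\Lambda$. Then $E(y+\frac\eta2)-E(y-\frac\eta2)=\eta(U(y)-y^2)$, so
\begin{equation}\label{eq:U}
U=u+\eta^2u_1+O(\eta^4),\qquad u_1=G_0'+\frac{E_0'''}{24}=-\frac1{24}-\frac{u\,\omega_u}{12\,\omega}.
\end{equation}
Also $\cN(a)=-2\log\tau(a)$, where $\tau(a)$ is the principal minor of $O$ on the sites $y<a$. By orthogonality it equals the principal minor on the sites $y>a$.

Fix a site $y$, and put $t(\zeta)=\zeta^2-y^2$ and $\mathcal P=\{\pm y-j\eta:j\ge1\}$. By partial fractions, order by order in $\Lambda^2$, there is a unique series $A(\zeta)=1+O(\Lambda^2)$ with
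\begin{equation}\label{eq:wr}
A(\zeta)A(-\zeta-\eta)=1+\frac{\Lambda^2A(\zeta+\eta)A(-\zeta)}{t(\zeta)\,t(\zeta+\eta)}
\end{equation}
whose higher coefficients are rational in $\zeta$, vanish at infinity, and have poles only in $\mathcal P$.

\begin{lem}\label{lem:rho}
The eigenvector of $J$ for $U(y)$, scaled to have entry $1$ at $y$, has entry
\[
\frac{\Lambda^j}{\prod_{i=1}^jt(y\pm i\eta)}\cdot\frac{A(\pm y+j\eta)}{A(\pm y)}
\]
at $y\pm j\eta$, for $j\ge0$. The function $\rho(y)=\log(A(y)/A(-y))$ satisfies $z\partial_z\rho=\frac1{2\eta}\partial_y(U-y^2)$.
\end{lem}
\begin{proof}
Write $A=1+r/\zeta+O(\zeta^{-2})$. Comparing \eqref{eq:wr} at $\zeta$ and at $\zeta-\eta$ shows that
\[
A(\zeta)^{-1}\big(t(\zeta)A(\zeta-\eta)+\Lambda^2A(\zeta+\eta)/t(\zeta+\eta)\big)
\]
is even in $\zeta$. By \eqref{eq:wr} at $\zeta-\eta$, it is regular at $\pm y$. Its poles therefore lie in $\mathcal P\cap(-\mathcal P)=\emptyset$, and it equals $t(\zeta)+\eta r$. This is the eigenvalue equation, with eigenvalue $y^2-\eta r$, at every site other than $y$. At $y$ the equation follows by letting $\zeta\to y$ and computing the limit of $t(\zeta)A(\zeta-\eta)$ from \eqref{eq:wr}. Thus $U-y^2=-\eta r$.

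Put $f=\log A$, and let $d$ be the differential in $(y,z)$. The two non-constant terms of \eqref{eq:wr} are functions of each other, so
\[
d\big(f(\zeta)+f(-\zeta-\eta)\big)\wedge\Big(d\big(f(\zeta+\eta)+f(-\zeta)\big)+\frac{dz}z+\frac{2y\,dy}{t(\zeta)}+\frac{2y\,dy}{t(\zeta+\eta)}\Big)=0 .
\]
Sum the residues in $\zeta$ over $\mathcal P$. Of the four terms quadratic in $f$, one has no poles in $\mathcal P$, one has all its poles there and is $O(\zeta^{-2})$, and the other two cancel after a shift by $\eta$. The remaining terms give $dr\wedge dz/z=2\,d\rho\wedge dy$, which is the last claim.
\end{proof}

\begin{lem}\label{lem:vand}
With $\cK(y,y')=\log\dfrac{U(y)-U(y')}{y^2-y'^2}$, we have
\[
\cN(y-\tfrac\eta2)-\cN(y+\tfrac\eta2)=\rho(y)-\sum_{j\ne0}\sgn(j)\,\cK(y,y+j\eta).
\]
\end{lem}
\begin{proof}
Truncate $J$ to the sites $y+j\eta$ with $|j|\le N$. The entry of an eigenvector at distance $i$ from the last site is its last entry times $\Lambda^{-i}$ times a monic polynomial of degree $i$ in minus the eigenvalue. So a principal minor on a final segment is, up to a power of $\Lambda$, a Vandermonde determinant in the eigenvalues times a product of last entries. Divide two consecutive minors and let $N\to\infty$. The truncation changes only the factors near the end, and these changes tend to $1$. By Lemma \ref{lem:rho} we obtain the upper sign in
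\[
\frac{\tau(y\mp\frac\eta2)}{\tau(y\pm\frac\eta2)}=\frac{O_{yy}}{A(\pm y)}\exp\sum_{j>0}\cK(y,y\pm j\eta).
\]
Initial segments give the lower sign. Now divide the two formulas.
\end{proof}

\subsection{End of the proof}
\begin{proof}[Proof of the formula for $\cM$]
Write $\cK=\cK_0+\eta^2\cK_1+\cdots$ and $I_j(a)=\int_a^\infty\cK_j(a,y')\,dy'$. The coefficients of $\cK_j$ are polynomials in $y'^{-2}$ without constant term, so the integral from $-\infty$ to $a$ is $-I_j$. Also $\cK_0(a,a)=-\log\varpi$. By the Euler--Maclaurin formula, the sum in Lemma \ref{lem:vand} is
\[
2\eta^{-1}I_0+\eta\big(2I_1+\tfrac1{12}(\log\varpi)'\big)+O(\eta^3).
\]
By Lemma \ref{lem:rho} and \eqref{eq:U},
\[
\rho=\tfrac12\eta^{-1}\cF_0''+\eta\big(\tfrac12\cG_0''+\tfrac1{48}\cF_0''''\big)+O(\eta^3).
\]
Substituting these and \eqref{eq:norm} in Lemma \ref{lem:vand}, and comparing the coefficients of $\eta^{-1}$ and $\eta$, we find
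\[
I_0=\cF_1',\qquad-I_1=\big(\cM-\cG_1-\tfrac1{24}(\cF_1''-\log\varpi)\big)'=\big(\cM-\tfrac12\log M(Q^2)-\tfrac13R_2\big)'.
\]
The last equality uses the formulas of Section \ref{sec:eigen}. So it suffices to show that $I_1=\frac13R_2'$.

Regard $\omega$ as a function of $u$, so that $da=\frac12\omega\,du$, and put
\[
\mathcal T(u)=\lim_{h\to0}\Big(\int_h^\infty\frac{\omega(u+x)}{\omega(u)}\,\frac{dx}x+\log h\Big).
\]
Differentiating the integral $I_0$ gives $I_0'=\log(4a^2)-\mathcal T$. On the other hand, \eqref{eq:ram} and \eqref{eq:dots} show that $\cF_1''=\frac12\log\big(a^4/(u^2-4\Lambda^2)\big)$. Hence $\mathcal T_u=u/(u^2-4\Lambda^2)$.

Finally, $\cK_1=(u_1-\tilde u_1)/(u-\tilde u)$, where tildes denote values at $y'$. So \eqref{eq:U} gives
\[
I_1=-\frac1{24\,\omega}\int_u^\infty\frac{u\,\omega_u\tilde\omega-\tilde u\,\tilde\omega_u\omega}{u-\tilde u}\,d\tilde u=\frac\omega{24}(1-u\mathcal T_u)=-\frac{\omega\,\Xi}{6D}=\tfrac13R_2' .
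\]
This completes the proof of Proposition \ref{prop:seven}, and with it those of Theorems \ref{thm:closed} and \ref{thm:cat}.
\end{proof}

\end{document}
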